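\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title{Chromatic signed-symmetric functions of paths and spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ord}{\mathrm{ord}}
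\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\maketitle

\begin{abstract}
A conjecture going back to R. Stanley asserts that a tree is determined by its chromatic symmetric function. M. Kuroda and S. Tsujie raised the same question for signed trees and the chromatic signed-symmetric function, and left it open already for paths. We settle this case: every signed path is determined by its chromatic signed-symmetric function among signed trees. We obtain the same conclusion for every signed spider whose maximal leg length is attained twice or is less than a third of the number of vertices, and therefore for almost all signed spiders.
\end{abstract}

\tableofcontents

\section{Introduction}

The chromatic symmetric function of a tree records the sizes of the blocks in all its partitions into subtrees. R. Stanley asked in \cite{Stanley} whether these data determine the tree. The answer is positive up to $29$ vertices \cite{HeilJi} and for several families, among which spiders \cite{MMW} and caterpillars \cite{LoeblSereni}. The general case is open; see \cite{OrellanaTomba} for a recent account.

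In a signed graph each edge carries a sign, and colourings are defined following T. Zaslavsky \cite{Zaslavsky}. Their generating series is invariant under signed permutations of the variables. M. Kuroda and S. Tsujie \cite{KT} call it the chromatic signed-symmetric function. We refer to their article for its relation to earlier work of H. Wolfgang and E. Egge, and to J.-C. Aval and R. Melgar \cite{AvalMelgar} for a quasi-symmetric refinement.

Kuroda and Tsujie asked whether this invariant distinguishes signed trees, and singled out the case of paths, which has no counterpart without signs. They checked by computer the signed paths with at most $15$ vertices. Encoding a signed path by the composition formed by the sizes of its maximal positive subpaths, they proved the statement for compositions with at most four parts and for pairs of unimodal compositions. To our knowledge, these were the best results available. The present article solves the problem for paths and goes beyond it.

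\medskip
\noindent\textbf{Main theorem.} \emph{Let $\Gamma$ be a signed tree with $n$ vertices, of one of the following kinds:
\begin{enumerate}
\item a signed path;
\item a signed spider having at least two legs of maximal length;
\item a signed spider all of whose legs have length less than $n/3$.
\end{enumerate}
Then any signed tree with the same chromatic signed-symmetric function as $\Gamma$ is isomorphic to $\Gamma$.}
\medskip

No assumption is made on the signs. We do not settle the question for all signed trees, which contains Stanley's, nor for the spiders with a unique longest leg of length at least $n/3$. The latter form a vanishing proportion of all signed spiders (Corollary \ref{coralmost}).

Let us indicate where the difficulty lies. A signed tree can be viewed as a tree whose vertices are labelled by $\pm1$, up to a global change of sign. The invariant records, for each block of a partition into subtrees, its size and the sum of its labels, but it forgets the sign of this sum, separately for each block. Results on vertex-weighted paths, such as the classification of equal ribbon Schur functions by L. Billera, H. Thomas and S. van Willigenburg \cite{BTW}, therefore do not apply. For spiders, where one would like to factorise a product over the legs, one only gets the sum of this product and of its conjugate under the change of sign.

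Several of our tools have unsigned ancestors. Derivatives of chromatic symmetric functions with respect to power sums appear in \cite{Stanley}, and the path basis is one of the chromatic bases of S. Cho and S. van Willigenburg \cite{ChoVW}. Reading a word from its two ends simultaneously is the principle of the reconstruction algorithm of J. Acharya et al. \cite{Acharya}. Products over the branches at a vertex are the basis of the study of rooted trees in \cite{AMZ,LW}.

\medskip
Here is the plan of the article.

Section \ref{secreminders} recalls the power sum expansion and introduces the derivations used throughout.

Section \ref{secpaths} treats paths. Its key point is that the change of the invariant caused by a change of the last letter of a word determines all the other letters.

Section \ref{secforms} proves a rigidity statement on linear forms attached to words, which makes up for the failure of unique factorisation.

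Section \ref{secspiders} applies it to spiders.

\begin{notation}\
\begin{enumerate}
\item A word is a finite sequence $w=w_1\ldots w_n$ of elements of $\{+1,-1\}$, often written $+$ and $-$. Juxtaposition of a word and a letter denotes concatenation. We put $\widetilde w=w_n\ldots w_1$ and $-w=(-w_1)\ldots(-w_n)$.
\item The prefix of length $j$ of $w$ is denoted by $w_{\leq j}$. We put $h_j(w)=w_1+\cdots+w_j$ and $h(w)=h_n(w)$. In particular, $h_0(w)=0$.
\item Let $t$ be an indeterminate. For $h\in\Z$, we put $\br{h}=t^h+t^{-h}$. A bar denotes the involution which sends $t$ to $t^{-1}$ and fixes all other indeterminates.
\item A spider is a tree with exactly one vertex of degree at least $3$, its body. The legs are the paths obtained by deleting the body, and the length of a leg is its number of vertices.
\end{enumerate}
\end{notation}

\section{Reminders on signed trees and their chromatic functions}\label{secreminders}

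\subsection{The power sum expansion}

\begin{defi}
A signed forest is a pair $\Gamma=(T,\sigma)$, where $T=(V,E)$ is a finite forest and $\sigma:E\longrightarrow\{+1,-1\}$. A colouring $\kappa:V\longrightarrow\Z$ is proper if $\kappa(u)\neq\sigma(uv)\kappa(v)$ for any edge $uv$. The chromatic signed-symmetric function of $\Gamma$ is
\[X_\Gamma=\sum_{\kappa\ \mathrm{proper}}\ \prod_{v\in V}x_{\kappa(v)}.\]
\end{defi}

Isomorphisms of signed forests are graph isomorphisms preserving $\sigma$. The function $X_\Gamma$ is multiplicative over connected components. As $T$ has no cycle, there is a labelling $s:V\longrightarrow\{+1,-1\}$ such that $\sigma(uv)=s(u)s(v)$ for any edge, unique up to a sign on each component. A subtree is a nonempty connected set $C$ of vertices, and its height is $h(C)=\sum_{v\in C}s(v)$.

For $(a,b)\in\N^2\setminus\{(0,0)\}$, put $p_{a,b}=\sum_{i\in\Z}x_i^ax_{-i}^b$. Then $p_{a,b}=p_{b,a}$, and the $p_{a,b}$ with $a\geq b$ are algebraically independent over $\Q$ \cite[Section 2.1]{KT}. We put
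\[q_{a+b,a-b}=(-1)^{a+b-1}p_{a,b},\]
so that $q_{m,h}=q_{m,-h}$, and we denote by $\bfA$ the polynomial algebra generated by these elements. For forests, the power sum expansion of \cite{KT} takes the following form.

\begin{prop}\label{propexpansion}
For any signed forest $\Gamma$,
\[X_\Gamma=\sum_{\pi}\ \prod_{C\in\pi}q_{|C|,h(C)},\]
where $\pi$ runs over the partitions of $V$ into subtrees.
\end{prop}

\begin{proof}
By inclusion-exclusion, $X_\Gamma$ is the sum over $E'\subseteq E$ of $(-1)^{|E'|}$ times the series of the colourings such that $\kappa(u)=\sigma(uv)\kappa(v)$ for any $uv\in E'$. This condition means that $s\kappa$ is constant on each component $C$ of $(V,E')$. Such a component has $|C|-1$ edges, so it contributes the factor $q_{|C|,h(C)}$. Lastly, subsets of $E$ are in bijection with partitions into subtrees.
\end{proof}

\begin{remark}\label{remeasy}
Let $\Gamma$ be a signed tree with $n\geq2$ vertices. The only monomial of $X_\Gamma$ with a single factor is $q_{n,h(V)}$. The coefficient of $q_{1,1}^n$ is $1$, and the coefficient of $q_{2,0}q_{1,1}^{n-2}$ is the number of negative edges. So $X_\Gamma$ determines $n$, $|h(V)|$ and the number of negative edges.
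\end{remark}

\subsection{Forgetting the signs}

Let $\bfB=\Q[q_1,q_2,\ldots]$, and let $\rho:\bfA\longrightarrow\bfB$ be the algebra morphism sending $q_{m,h}$ to $q_m$. The element $U_T=\rho(X_\Gamma)$ only depends on $T$. If $q_m$ is identified with $(-1)^{m-1}$ times the $m$-th power sum, it is the chromatic symmetric function of $T$ \cite[Theorem 2.5]{Stanley}. We shall use the following result of J. Martin, M. Morin and J. Wagner \cite{MMW}.

\begin{theo}\label{theoMMW}
Let $T$ and $T'$ be trees such that $U_T=U_{T'}$. If $T$ is a path or a spider, then $T'$ is isomorphic to $T$.
\end{theo}

We denote by $L_n$ the value of $U$ on the path with $n$ vertices, with $L_0=1$. Isolating the block of an endpoint,
\begin{equation}\label{eqL}
L_n=\sum_{i=0}^{n-1}L_i\,q_{n-i}\qquad(n\geq1).
\end{equation}
Hence $L_1,L_2,\ldots$ freely generate $\bfB$, and the subalgebra $\bfB_\ell=\Q[q_1,\ldots,q_\ell]$ is equal to $\Q[L_1,\ldots,L_\ell]$. We denote by $J_\ell$ the ideal of $\bfB$ generated by the $L_i$ with $i>\ell$. Note that $J_\ell\cap\bfB_\ell=(0)$.

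\begin{defi}
The $\bfB$-linear map $\Lambda:\bfB[z]\longrightarrow\bfB$ and the monic polynomials $F_\ell\in\bfB_\ell[z]$ are defined by
\begin{align*}
\Lambda(z^k)&=q_{k+1},&F_\ell&=\sum_{j=0}^{\ell}L_{\ell-j}\,z^j.
\end{align*}
\end{defi}

\begin{lemma}\label{lemvanish}
Let $T$ be obtained by attaching to a vertex $d$ legs of lengths $\ell_1,\ldots,\ell_d\geq0$. Then $U_T=\Lambda(F_{\ell_1}\cdots F_{\ell_d})$, and this element belongs to $J_{\ell_k}$ for any $k$.
\end{lemma}

\begin{proof}
If the block of the central vertex contains $j_k$ vertices of the $k$-th leg, it contributes $q_{1+j_1+\cdots+j_d}$, and the other blocks contribute $L_{\ell_1-j_1}\cdots L_{\ell_d-j_d}$. This gives the formula. Moreover, by (\ref{eqL}), for any $\ell,m\geq0$,
\[\Lambda(z^mF_\ell)=\sum_{i=0}^{\ell}L_i\,q_{\ell+m+1-i}=L_{\ell+m+1}-\sum_{i=\ell+1}^{\ell+m}L_i\,q_{\ell+m+1-i}\in J_\ell.\]
By $\bfB$-linearity, $\Lambda$ sends any multiple of $F_\ell$ to $J_\ell$.
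\end{proof}

\subsection{Derivations}

\begin{defi}
For $m\geq1$, we denote by $\partial_m:\bfA\longrightarrow\bfA[t,t^{-1}]$ the derivation such that
\[\partial_m(q_{k,h})=\begin{cases}\br{h}&\mbox{if }k=m,\\0&\mbox{otherwise}.\end{cases}\]
\end{defi}

This is well defined, as $\br{h}=\br{-h}$. We extend $\rho$ by $\rho(t)=t$. The Leibniz rule, applied to Proposition \ref{propexpansion}, gives
\begin{equation}\label{eqderiv}
\partial_mX_\Gamma=\sum_{|C|=m}X_{\Gamma\setminus C}\,\br{h(C)},
\end{equation}
where $C$ runs over subtrees and $\Gamma\setminus C$ is obtained by deleting the vertices of $C$.

\section{Signed paths}\label{secpaths}

A word $w$ of length $n$ defines a signed path with $n$ vertices, whose $i$-th edge has the sign $w_iw_{i+1}$. All signed paths arise in this way, and the words $w$, $\widetilde w$, $-w$, $-\widetilde w$ define isomorphic signed paths. We denote by $X(w)$ their common chromatic signed-symmetric function, with $X(w)=1$ for the empty word.

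\begin{example}
\begin{align*}
X({+}{+}{+})&=q_{1,1}^3+2q_{1,1}q_{2,2}+q_{3,3},\\
X({+}{+}{-})&=q_{1,1}^3+q_{1,1}q_{2,2}+q_{1,1}q_{2,0}+q_{3,1},\\
X({+}{-}{+})&=q_{1,1}^3+2q_{1,1}q_{2,0}+q_{3,1}.
\end{align*}
\end{example}

\subsection{Changing the last letter}

\begin{defi}
For any word $u$, we put $D(u)=X(u{+})-X(u{-})$.
\end{defi}

\begin{lemma}\label{lemD}
Let $u$ and $v$ be words of the same length $r\geq1$. Then $D(u)\neq0$ and $D(-u)=-D(u)$. If $D(u)=D(v)$, then $u=v$.
\end{lemma}

\begin{proof}
The equality $D(-u)=-D(u)$ comes from $X(-w)=X(w)$. Let $1\leq j\leq r$, and let $g=h_j(\widetilde u)$ be the sum of the last $j$ letters of $u$. We compute $\rho(\partial_{j+1}D(u))$ by (\ref{eqderiv}). After application of $\rho$, a subtree avoiding the last vertex has the same contribution for $u{+}$ and for $u{-}$. Exactly one subtree with $j+1$ vertices contains the last vertex, so
\[\rho(\partial_{j+1}D(u))=L_{r-j}\big(\br{g+1}-\br{g-1}\big)=L_{r-j}\,(t-t^{-1})(t^g-t^{-g}).\]
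The right-hand side determines $g$, including its sign, and is nonzero for $j=1$. So $D(u)$ is nonzero and determines all the $h_j(\widetilde u)$, hence $u$.
\end{proof}

\subsection{Reconstruction from both ends}

\begin{theo}\label{theopaths}
Let $\Gamma$ be a signed path and $\Gamma'$ a signed tree. If $X_\Gamma=X_{\Gamma'}$, then $\Gamma$ and $\Gamma'$ are isomorphic.
\end{theo}

\begin{proof}
By Theorem \ref{theoMMW}, both are signed paths with the same number $n$ of vertices, and we may assume $n\geq2$. We fix a word $w$ defining $\Gamma$ and put $H=h(w)$. A word $w'$ is called admissible if it defines a signed path isomorphic to $\Gamma'$ and if $h(w')=H$. Admissible words exist by Remark \ref{remeasy}. They are stable under reversal and, if $H=0$, under negation.

Let $r\leq n/2$ be the greatest integer for which some admissible word $w'$ has the same first $r$ letters and the same last $r$ letters as $w$. If $r=\lfloor n/2\rfloor$, then $w$ and $w'$ differ in at most one letter and have the same sum, so they are equal. Let us assume that $r+1\leq n/2$, and write
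\begin{align*}
w_{\leq r+1}&=u\alpha,&\widetilde w_{\leq r+1}&=v\beta,&
w'_{\leq r+1}&=u\alpha',&\widetilde{w'}_{\leq r+1}&=v\beta',
\end{align*}
where $\alpha,\beta,\alpha',\beta'$ are letters. By maximality, $(\alpha,\beta)\neq(\alpha',\beta')$. By (\ref{eqderiv}),
\[\partial_{n-r-1}X(w)=\sum_{i+j=r+1}X(w_{\leq i})\,X(\widetilde w_{\leq j})\,\br{H-h_i(w)-h_j(\widetilde w)}.\]
The terms with $i,j\leq r$ are the same for $w$ and $w'$. Therefore,
\begin{multline}\label{eqends}
X(u\alpha)\br{H-h(u)-\alpha}+X(v\beta)\br{H-h(v)-\beta}\\
=X(u\alpha')\br{H-h(u)-\alpha'}+X(v\beta')\br{H-h(v)-\beta'}.
\end{multline}

Assume first that $r=0$. If $H\neq0$, then $\br{H-1}\neq\br{H+1}$, and (\ref{eqends}) shows that $(\alpha',\beta')$ is a permutation of $(\alpha,\beta)$. So $\widetilde{w'}$ has the same first and last letters as $w$. If $H=0$, we observe that the product $\alpha\beta$ is the product of the signs of all edges, so that $\alpha\beta=\alpha'\beta'$ by Remark \ref{remeasy}. Then $-w'$ is admissible and has the same first and last letters as $w$. Both cases contradict the choice of $r$.

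Assume now that $r\geq1$. Putting $t=1$ in (\ref{eqends}),
\[(\alpha-\alpha')D(u)+(\beta-\beta')D(v)=0.\]
As $D(u)$ and $D(v)$ are nonzero, $\alpha'=-\alpha$, $\beta'=-\beta$ and $D(v)=-\alpha\beta D(u)$. Lemma \ref{lemD} leaves two cases.
\begin{enumerate}
\item $\beta=-\alpha$ and $v=u$. Then $\widetilde{w'}$ has the same first $r+1$ and last $r+1$ letters as $w$.
\item $\beta=\alpha$ and $v=-u$. Then $X(v\beta)=X(u\alpha')$ and $X(v\beta')=X(u\alpha)$. The polynomials $X(u\alpha)$ and $X(u\alpha')$ are different and both contain $q_{1,1}^{r+1}$ with the coefficient $1$, so they are linearly independent over $\Q$, hence over $\Q[t,t^{-1}]$. Comparing their coefficients in (\ref{eqends}),
\begin{align*}
|H-h(u)-\alpha|&=|H+h(u)+\alpha|,\\
|H+h(u)-\alpha|&=|H-h(u)+\alpha|.
\end{align*}
So $H(h(u)+\alpha)=H(h(u)-\alpha)=0$, which forces $H=0$. Consequently $-\widetilde{w'}$ is admissible, and it has the same first $r+1$ and last $r+1$ letters as $w$.
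\end{enumerate}
Again, both cases contradict the choice of $r$.
\end{proof}

\section{Linear forms attached to words}\label{secforms}

In this section we fix $r\geq1$, and all words have length $r$.

\subsection{Construction}

\begin{defi}\label{defiphi}
Let $y_0,\ldots,y_r$ be indeterminates. To any word $u$ we attach the following linear form, with coefficients in $\Q(t)$:
\[\varphi_u=\sum_{j=0}^r t^{h_j(u)}y_j.\]
For $u\neq v$, we denote by $i(u,v)$ the first position where $u$ and $v$ differ.
\end{defi}

These forms are pairwise distinct, their coefficient of $y_0$ is $1$, and $\ol{\varphi_u}=\varphi_{-u}$. Proportionality will always be understood over $\Q(t)$. For a nonzero element $g$ of $\Q(y_0,\ldots,y_r)(t)$, we denote by $\ord(g)\in\Z$ its order of vanishing at $t=1$.

\begin{lemma}\label{lemforms}
Let $u\neq v$ and $u'\neq v'$ be words.
\begin{enumerate}
\item $\ord(\varphi_u-\varphi_v)=1$.
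\item If $\varphi_u-\varphi_v$ and $\varphi_{u'}-\varphi_{v'}$ are proportional, and if $v$ and $v'$ have the same first $i(u,v)$ letters, then $\varphi_u-\varphi_v=\varphi_{u'}-\varphi_{v'}$.
\item If $u$, $u'$ and $v$ are pairwise distinct, then $\varphi_u-\varphi_v$ and $\varphi_{u'}-\varphi_v$ are not proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
1. At $t=1$ the difference vanishes, and its derivative is $\sum_j(h_j(u)-h_j(v))y_j$, which is nonzero.

2. Put $i=i(u,v)$. The first nonzero coefficient of $\varphi_u-\varphi_v$ is that of $y_i$, and is equal to $-v_i\,t^{h_{i-1}(v)}(t-t^{-1})$. Proportionality implies that $i(u',v')=i$. By hypothesis the two forms then have the same first nonzero coefficient, so they are equal.

3. This is the case $v'=v$ of the second point.
\end{proof}

\subsection{A rigidity result}

\begin{prop}\label{proprigid}
Let $e\in\{+1,-1\}$ and, for any word $u$, let $n_u\in\N$ and $c_u\in\Z$. If the rational function
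\[t^e\left(\prod_u\varphi_u^{n_u}\right)\left(\sum_u\frac{c_u\,t^{h(u)}}{\varphi_u}\right)\]
is fixed by the bar involution, then at most one of the $c_u$ is nonzero.
\end{prop}

\begin{proof}
We put $\K=\Q(t,y_2,\ldots,y_r)$, $\xi=y_0+ty_1$ and $\eta=y_0+t^{-1}y_1$. The elements $\xi$ and $\eta$ are algebraically independent over $\K$. The involution preserves $\K$ and exchanges them. Let $W$ be the set of words beginning with $+$. For $u\in W$, the form $\varphi_u$ belongs to $\xi+\K$. So the following are elements of $\K(\xi)$:
\begin{align*}
A_\pm&=\prod_{u\in W}\varphi_u^{n_{\pm u}},&f_\pm&=\sum_{u\in W}\frac{c_{\pm u}\,t^{h(u)}}{\varphi_u},&\theta&=\frac{A_-}{A_+}.
\end{align*}
The function of the statement is $t^eA_+\ol{A_-}\,(f_++\ol{f_-})$. Dividing by $t^{-e}A_+\ol{A_+}$, the hypothesis becomes
\begin{equation}\label{eqsplit}
t^{2e}\,\ol\theta\,(f_++\ol{f_-})=\theta\,(\ol{f_+}+f_-).
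\end{equation}
Replacing $(e,n_u,c_u)$ by $(-e,n_{-u},c_{-u})$ replaces the function by its conjugate, so we may assume that $\deg_\xi A_+\geq\deg_\xi A_-$. The value $\varepsilon$ of $\theta$ at $\xi=\infty$ is then $0$ or $1$. Putting $\xi=\infty$ in (\ref{eqsplit}) gives $t^{2e}\,\ol\theta\,\ol{f_-}=\varepsilon\,\ol{f_+}$, that is to say
\begin{equation}\label{eqfminus}
\theta f_-=\varepsilon\,t^{2e}f_+.
\end{equation}
Substituting these two equalities in (\ref{eqsplit}), we obtain
\begin{equation}\label{eqfplus}
t^{2e}f_+\,(\ol\theta-\varepsilon)=\ol{f_+}\,(\theta-\varepsilon).
\end{equation}

If $f_+=0$, then $f_-=0$ by (\ref{eqfminus}), and all the $c_u$ vanish. Let us assume that $f_+\neq0$. If $\theta=\varepsilon$, then both are equal to $1$, and (\ref{eqfminus}) gives $c_{-u}=t^{2e}c_u$ for any $u\in W$, which is impossible. So $\mu=f_+/(\theta-\varepsilon)$ is a nonzero element of $\K(\xi)$. By (\ref{eqfplus}), $t^{2e}\mu=\ol\mu$ also belongs to $\K(\eta)$, so $\mu\in\K$. Moreover, $t^e\mu$ is fixed by the involution, so it is a rational function of $t+t^{-1}-2=(t-1)^2/t$ and of the $y_j$. Hence $\ord(\mu)$ is even.

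Let $\calP=\{u\in W\mid c_u\neq0\}$. As $\theta=\varepsilon+f_+/\mu$, its reduced form is
\[\theta=\frac{\prod_{v\in\calZ}\varphi_v}{\prod_{u\in\calP}\varphi_u},\]
where $\calZ$ is a multiset of elements of $W\setminus\calP$. We have $|\calZ|\leq|\calP|$, with equality if and only if $\varepsilon=1$. Taking residues in $f_+=\mu(\theta-\varepsilon)$, for any $u\in\calP$,
\begin{equation}\label{eqres}
c_u\,t^{h(u)}\prod_{u'\in\calP\setminus\{u\}}(\varphi_{u'}-\varphi_u)=\mu\prod_{v\in\calZ}(\varphi_v-\varphi_u).
\end{equation}
By the first point of Lemma \ref{lemforms}, $\ord(\mu)=|\calP|-1-|\calZ|$. So $|\calP|-|\calZ|$ is odd. In particular $\varepsilon=0$, and $f_-=0$ by (\ref{eqfminus}). It remains to prove that $|\calP|=1$.

Let us assume that $|\calP|\geq2$. We choose $u_1\neq u_2$ in $\calP$ with $i(u_1,u_2)$ maximal, and put $\calP'=\calP\setminus\{u_1,u_2\}$. For any $u\in\calP'$, we have $i(u,u_1)<i(u_1,u_2)$. Otherwise, as there are only two letters, $u$ would share its first $i(u_1,u_2)$ letters with $u_1$ or with $u_2$, against maximality. We eliminate $\mu$ between the equalities (\ref{eqres}) for $u_1$ and $u_2$, and cancel $\varphi_{u_2}-\varphi_{u_1}$. The products
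\[\prod_{u\in\calP'}(\varphi_u-\varphi_{u_1})\prod_{v\in\calZ}(\varphi_v-\varphi_{u_2})
\quad\mbox{and}\quad
\prod_{u\in\calP'}(\varphi_u-\varphi_{u_2})\prod_{v\in\calZ}(\varphi_v-\varphi_{u_1})\]
are then proportional. Let $u\in\calP'$. By unique factorisation in $\Q(t)[y_0,\ldots,y_r]$, the form $\varphi_u-\varphi_{u_1}$ is proportional to a factor of the second product. By the third point of Lemma \ref{lemforms}, this factor is $\varphi_{u'}-\varphi_{u_2}$ for some $u'\in\calP'$, and by the second point,
\[\varphi_{u'}=\varphi_u+(\varphi_{u_2}-\varphi_{u_1}).\]
The finite set $\{\varphi_u\mid u\in\calP'\}$ is thus stable under a nonzero translation, so it is empty. Therefore $|\calP|=2$, and by parity $\calZ$ has a single element $v$. The two products reduce to $\varphi_v-\varphi_{u_2}$ and $\varphi_v-\varphi_{u_1}$, which are not proportional by Lemma \ref{lemforms}: this is a contradiction.
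\end{proof}

\begin{remark}
One nonzero coefficient can occur. Take $e=1$ and a word $u$ with $h(u)=-1$, and let $n_u=c_u=1$ be the only nonzero data: the function is then equal to $1$. For spiders, this possibility will be excluded by counting negative edges.
\end{remark}

\section{Signed spiders}\label{secspiders}

\begin{notation}
Let $T$ be a spider with $n$ vertices and legs of lengths $\ell_1,\ldots,\ell_d$, and let $a$ be the greatest of these lengths. We consider the condition
\begin{equation}\label{eqstar}\tag{$\star$}
\mbox{at least two legs have length $a$,\quad or\quad $3a<n$.}
\end{equation}
For a signed spider, we always choose the labelling $s$ which gives $+1$ to the body. A leg of length $\ell$ is then a word $w$ of length $\ell$, read from the body outwards. Its $j$-th edge, for $1\leq j\leq\ell$, has the sign $w_{j-1}w_j$, with the convention $w_0=+1$. Two signed spiders are isomorphic if and only if they have the same multiset of legs.
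\end{notation}

In the next two propositions, $T$ satisfies (\ref{eqstar}), and $\Gamma$ and $\Gamma'$ are two signed spiders with underlying tree $T$ such that $X_\Gamma=X_{\Gamma'}$.

\subsection{Counting negative edges}

\begin{prop}\label{propedges}
For any $1\leq j\leq\ell$, the number of legs of length $\ell$ whose $j$-th edge is negative is the same in $\Gamma$ and in $\Gamma'$.
\end{prop}

\begin{proof}
Here $\ell$ runs over the distinct lengths of legs. Let $\gamma_{\ell,j}$ be the difference of the two numbers. Let $E_{\ell,j}$ be the value of $U$ on the forest obtained from $T$ by deleting both ends of the $j$-th edge of a leg of length $\ell$. With $F=F_{\ell_1}\cdots F_{\ell_d}$, Lemma \ref{lemvanish} gives
\begin{align*}
E_{\ell,1}&=\frac{L_{\ell-1}}{L_\ell}\,L_{\ell_1}\cdots L_{\ell_d},&
E_{\ell,j}&=L_{\ell-j}\,\Lambda\left(F_{j-2}\frac{F}{F_\ell}\right)\quad(j\geq2).
\end{align*}
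An edge has height $0$ if it is negative and $\pm2$ otherwise. The constant term in $t$ of $\rho(\partial_2X_\Gamma)=\rho(\partial_2X_{\Gamma'})$ therefore gives $\sum_{\ell,j}\gamma_{\ell,j}E_{\ell,j}=0$. We put
\begin{align*}
G_\ell&=\sum_{j=2}^{\ell}\gamma_{\ell,j}L_{\ell-j}F_{j-2},&R&=\sum_\ell\frac{G_\ell}{F_\ell},&M&=FR\in\bfB_a[z].
\end{align*}
Then $\Lambda(M)=-\sum_\ell\gamma_{\ell,1}E_{\ell,1}$ belongs to $\bfB_a$. As $q_{a+1},q_{a+2},\ldots$ are algebraically independent over $\bfB_a$, this implies that $\deg_zM\leq a-1$. As $\deg_zF=n-1$, the expansion of $R$ at $z=\infty$ only contains powers $z^k$ with $k\leq a-n$.

Let us assume that some $G_\ell$ is nonzero, and take $\ell$ maximal with this property. The indeterminate $L_\ell$ does not occur in $G_{\ell'}$ for $\ell'\leq\ell$, nor in $F_{\ell'}$ for $\ell'<\ell$, and it is the constant term of $F_\ell$. Using $L_1,L_2,\ldots$ as coordinates on $\bfB$,
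\[\frac{\partial R}{\partial L_\ell}=-\frac{G_\ell}{F_\ell^2}.\]
The right-hand side is nonzero, of degree at least $-2\ell$ in $z$. Differentiating the expansion of $R$ term by term, we get $-2\ell\leq a-n$, so $n\leq3a$. By (\ref{eqstar}), two legs have length $a$. Then $F_a$ divides all the $F/F_{\ell'}$, so it divides the nonzero polynomial $M$, which contradicts $\deg_zM\leq a-1$.

So all the $G_\ell$ vanish. As the $F_{j-2}$ have distinct degrees, $\gamma_{\ell,j}=0$ for $j\geq2$. Finally, the $E_{\ell,1}$ are distinct monomials in the $L_i$, so $\gamma_{\ell,1}=0$.
\end{proof}

\begin{remark}
This is the only place where (\ref{eqstar}) is used directly, and the proof shows that it implies the linear independence of the $E_{\ell,j}$. This independence does not hold for all spiders: for legs of lengths $3,1,1$, one has $E_{1,1}=E_{3,2}=L_1L_3$.
\end{remark}

\subsection{A product formula}

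\begin{defi}
For any word $w$ of length $\ell$, we put
\[\Phi(w)=\sum_{j=0}^{\ell}t^{h_j(w)}L_{\ell-j}.\]
For any signed spider $\Gamma$, we denote by $\Pi_\Gamma$ the product of the $\Phi(w)$ over its legs $w$.
\end{defi}

\begin{prop}\label{propproduct}
One has $t\,\Pi_\Gamma+t^{-1}\ol{\Pi_\Gamma}=t\,\Pi_{\Gamma'}+t^{-1}\ol{\Pi_{\Gamma'}}$.
\end{prop}

\begin{proof}
A subtree containing the body is given by a prefix of each leg, and any other subtree is included in a leg. By (\ref{eqderiv}),
\[\sum_{m\geq1}\rho(\partial_mX_\Gamma)=t\,\Pi_\Gamma+t^{-1}\ol{\Pi_\Gamma}+\sum_{C\ \mathrm{in\ a\ leg}}U_{T\setminus C}\,\br{h(C)}.\]
Let $C$ be a subtree of a leg. If another leg has length $a$, then Lemma \ref{lemvanish}, applied to the component of the body in $T\setminus C$, shows that $U_{T\setminus C}\in J_a$. Otherwise $C$ lies in the unique leg of length $a$. This leg is the same word in $\Gamma$ and in $\Gamma'$ by Proposition \ref{propedges}, so $C$ has the same contribution for both. Hence the difference of the two sides of the announced equality has all its coefficients in $J_a$. They also belong to $\bfB_a$, so they vanish.
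\end{proof}

\subsection{Reconstruction from the body}

\begin{theo}\label{theospiders}
Let $\Gamma$ be a signed spider whose underlying tree satisfies {\rm(\ref{eqstar})}, and let $\Gamma'$ be a signed tree. If $X_\Gamma=X_{\Gamma'}$, then $\Gamma$ and $\Gamma'$ are isomorphic.
\end{theo}

\begin{proof}
By Theorem \ref{theoMMW}, we may assume that $\Gamma$ and $\Gamma'$ have the same underlying spider. Let us assume that they are not isomorphic, and let $\ell$ be the least integer such that their multisets of legs of length $\ell$ differ. Let $r<\ell$ be the greatest integer such that the prefixes of length $r$ of these legs form the same multiset in $\Gamma$ and in $\Gamma'$. We denote by $n_u$ the multiplicity of a word $u$ in this multiset. We denote by $c_u$ the number of legs of length $\ell$ beginning with $u{+}$ in $\Gamma$, minus the same number in $\Gamma'$. The corresponding difference for $u{-}$ is $-c_u$, and the $c_u$ are not all zero.

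By Proposition \ref{propedges}, the sum of the signs of the $(r+1)$-th edges of the legs of length $\ell$ is the same in both spiders. This reads $\sum_uc_uu_r=0$. Consequently, \emph{at least two of the $c_u$ are nonzero}, and in particular $r\geq1$. We shall contradict this with Proposition \ref{proprigid}.

\medskip
From now on we consider $L_0$ as an indeterminate. Both sides of Proposition \ref{propproduct} are then homogeneous of degree $d$ in $L_0,\ldots,L_a$, so the equality remains true. If $a>\ell$ and $m$ legs have length $a$, extracting the coefficient of $L_a^m$ removes their factors from all four products. Repeating this, we remove all the legs of length greater than $\ell$, and we obtain
\[\ol Y=-Y,\qquad\mbox{with }Y=t\,Q\,(P-P').\]
Here $P$ and $P'$ are the products of the $\Phi(w)$ over the legs of length $\ell$ of $\Gamma$ and $\Gamma'$, and $Q$ is the common product over the shorter legs.

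We put $y_j=L_{\ell-j}$ for $0\leq j\leq\ell$, and we give $y_j$ the weight $\max(0,j-r)$, and $t$ the weight $0$. The involution preserves this grading. With the notation of Definition \ref{defiphi}, if $w$ has length $\ell$ and $w_{\leq r}=u$,
\[\Phi(w)=\varphi_u+t^{h(u)+w_{r+1}}\,y_{r+1}+\mbox{terms of weight}\geq2.\]
So the component of lowest weight of $P-P'$ is $(t-t^{-1})\,y_{r+1}\,P_0f$, where
\begin{align*}
P_0&=\prod_u\varphi_u^{n_u},&f&=\sum_u\frac{c_u\,t^{h(u)}}{\varphi_u}\neq0.
\end{align*}
For a leg $w$ of length $\ell-k$, with $k\geq1$, the component of lowest weight of $\Phi(w)$ is $y_k$ if $k>r$, and otherwise
\begin{equation}\label{eqpsi}
y_k+t^{h_1(w)}y_{k+1}+\cdots+t^{h_{r-k}(w)}y_r.
\end{equation}
Let $Q_0$ be the product of the forms (\ref{eqpsi}) obtained in this way. We take the component of lowest weight in $\ol Y=-Y$, and cancel $t-t^{-1}$ and a monomial in the $y_j$. This gives
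\begin{equation}\label{eqlowest}
t\,Q_0P_0f=t^{-1}\,\ol{Q_0}\,\ol{P_0}\,\ol f.
\end{equation}

Let us prove that $\ol{Q_0}=Q_0$. Both are products of the same number of forms of type (\ref{eqpsi}), and two such forms are proportional only if they are equal. If $\ol{Q_0}\neq Q_0$, one of them, say $\psi$, has a greater multiplicity in $\ol{Q_0}$ than in $Q_0$. As $\psi$ does not involve $y_0$, it divides none of the $\varphi_u$. So (\ref{eqlowest}) implies that $f$ vanishes on the hyperplane $\psi=0$. Let us gather the words $u$ in classes, according to the restriction of $\varphi_u$ to this hyperplane. These restrictions are monic of degree $1$ in $y_0$. By uniqueness of partial fractions, the sum of the $c_ut^{h(u)}$ over each class vanishes. If $u\neq u'$ are in the same class, then $\varphi_u-\varphi_{u'}$ is a nonzero multiple of $\psi$, so its coefficient of $y_r$ is nonzero: $h(u)\neq h(u')$. Hence all the $c_u$ vanish, which is false.

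So $\ol{Q_0}=Q_0$, and by (\ref{eqlowest}) the function $tP_0f$ is fixed by the involution. By Proposition \ref{proprigid}, at most one of the $c_u$ is nonzero. This contradiction ends the proof.
\end{proof}

Theorems \ref{theopaths} and \ref{theospiders} together give the main theorem. Let us finally estimate the number of spiders left aside.

\begin{cor}\label{coralmost}
Among the isomorphism classes of signed spiders with $n$ vertices, the proportion of those which are determined among signed trees by their chromatic signed-symmetric function is $1-O(e^{-\sqrt n/3})$.
\end{cor}

\begin{proof}
Let $s_m$ be the number of multisets of nonempty words of total length $m$. There is a constant $K$ such that, for $0<x<1$,
\[\sum_{m\geq0}s_m\left(\frac x2\right)^m=\exp\left(\sum_{j\geq1}\frac1j\,\frac{2^{1-j}x^j}{1-2^{1-j}x^j}\right)\leq K\exp\left(\frac{x}{1-x}\right).\]
Taking $x=e^{-1/\sqrt m}$, we get $s_m\leq K\,2^me^{2\sqrt m}$. A signed spider which does not satisfy (\ref{eqstar}) has a leg of length at least $n/3$, so the number of such spiders is at most
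\[\sum_{n/3\leq k\leq n-1}2^ks_{n-1-k}\leq Kn\,2^ne^{2\sqrt{2n/3}}.\]
On the other hand, for $d=\lfloor\sqrt n\rfloor\geq3$, the number of signed spiders with $d$ legs is at least
\[\frac{2^{n-1}}{d!}\binom{n-2}{d-1}=2^ne^{2\sqrt n+O(\log n)},\]
by Stirling's formula. We conclude by Theorem \ref{theospiders}, as $2-2\sqrt{2/3}>1/3$.
\end{proof}

\end{document}
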